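\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\Dbcoh}{D^b_{\mathrm{coh}}}
\newcommand{\Gr}{\operatorname{Gr}}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Pirozhkov's Lefschetz collection]{A short proof of semiorthogonality for Pirozhkov's Lefschetz collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of dimension $2n$, and let $X_1$ parametrize degenerate $2$-forms on $V$ together with a line in the kernel. Pirozhkov found a Lefschetz exceptional collection on $X_1$ whose span $\mA$ is expected to be homologically projectively dual to $\Gr(2,V)$. We give a short proof of his theorem that uses no Young diagrams, no plethysm and no Borel--Weil--Bott theorem. The main step is a depth argument, which also shows that $\mA$ is semiorthogonal to its twist by $\O_{\P(V)}(1)$, as Pirozhkov conjectured.
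\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homological projective duality for Grassmannians of lines}
Homological projective duality \cite{Kuz07} is a categorical counterpart of classical projective duality. The classical dual of the Grassmannian $\Gr(2,V)\subset\P(\Lambda^2V)$ is a Pfaffian variety in $\P(\Lambda^2V^\vee)$. Kuznetsov \cite{Kuz06} predicted that the homological dual is a noncommutative resolution of that variety, and verified this for $\dim V=6$ and $7$. Rennemo and Segal \cite{RS19} settled all odd dimensions. For even dimensions Pirozhkov \cite{Pir24} proposed a candidate for the dual category, spanned by an explicit sequence of sheaves. His main theorem says that this sequence is exceptional. The purpose of this paper is to prove that theorem in a simpler way.

\subsection{The collection in the even-dimensional case}
\label{ssec:setup}
Let $\dim V=2n$ with $n\geq 2$, and let $Q$ be the tautological quotient bundle on $\P(V)$. Put
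\[
  X_1=\{([\omega],\ell)\in\P(\Lambda^2V^\vee)\times\P(V)\mid \ell\subset\ker\omega\}.
\]
We write $H$ and $h$ for the hyperplane classes of the first and the second factor. The projection $\pi\colon X_1\to\P(V)$ identifies $X_1$ with the projectivization of $\Lambda^2Q^\vee$, a bundle of rank
\[
  r:=\tbinom{2n-1}{2}=(2n-1)(n-1).
\]
We omit $\pi^*$ from the notation. Contraction with the tautological form gives morphisms $\iota_\omega\colon\Lambda^aQ\to\Lambda^{a-2}Q(H)$ on $X_1$. Set $E_i:=\Lambda^{2n-i}Q(-(n-i)H)$, and for $0\leq i\leq n-1$ consider the complex
\[
  L_i:=\bigl[\,E_i\xrightarrow{\ \iota_\omega^{n-i}\ }\Lambda^iQ\,\bigr]
\]
in degrees $-1$ and $0$. Since $Q$ has rank $2n-1$, we have $E_0=0$ and $L_0=\O$.

\begin{theorem}[{= Theorem~\ref{thm:main}; \cite[Thm.~4.1]{Pir24}}]
The objects $L_0,\dots,L_{n-1}$ form an exceptional collection. If $\mA_0$ denotes their span, then the sequence
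\[
  \mA_0,\ \mA_0(H),\ \dots,\ \mA_0((r-2)H),\ \O((r-1)H),\ \dots,\ \O((r+n-2)H)
\]
is semiorthogonal in $\Dbcoh(X_1)$.
\end{theorem}

The span $\mA$ of this sequence is the candidate for the dual category. The difficulty in the theorem comes from the negative twist in $E_i$. Because of it, pushing $\RHom(E_i,L_j(-kH))$ down to $\P(V)$ produces maps involving symmetric powers of $\Lambda^2Q$, and one has to control their kernels and cokernels.

We avoid these maps by working with the larger triangulated subcategory
\[
  \mL:=\langle\, L_i(mH)\mid 0\leq i\leq n-1,\ m\in\Z\,\rangle\subset\Dbcoh(X_1).
\]
We first show that there are no morphisms from $\mL(h)$ to $\mL$. The reason is that, away from codimension $3$, the variety $X_1$ is swept out by lines on which every $L_i$ is trivial and $h$ has degree $1$. Consequently, the source of a morphism to $L_j(-kH)$ matters only modulo $\mL(h)$. But modulo $\mL(h)$ the Euler sequence turns $E_i$ into $\Lambda^{i-2}Q(H)$, and the negative twist is gone. The projective bundle formula and Serre duality then finish the proof.

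\subsection{Comparison with related results}
The only earlier proof for general $n$ that we know of is the one in \cite{Pir24}. It decomposes $\Lambda^aQ\otimes\operatorname{Sym}^m(\Lambda^2Q)$ into Schur functors, establishes symmetry and stability properties of the multiplicities, deduces which diagrams can survive in the cones of the maps mentioned above, and applies the Borel--Weil--Bott theorem case by case. We need none of these steps, and we use no result of that paper.

We do borrow three ideas from it. The splitting in Lemma~\ref{lem:lines} is used there, at a general point rather than along a line, to show that $L_i$ is a sheaf. Serre duality is used there too to reduce the number of cases. Finally, the special case of Proposition~\ref{prop:key} in which one object is a twist of $\O$ appears in \cite[Sec.~5]{Pir24}, together with the reduction to large twists. There it is a consequence of the combinatorics and plays no role in the main theorem, while the semiorthogonality of $\mA$ and $\mA(h)$ is left as a conjecture.

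For $n=3$ an analogous collection, on a resolution of the Pfaffian cubic, goes back to Kuznetsov \cite{Kuz06}. It is a standard technique to check a statement over the smooth locus of a Pfaffian variety and to extend it using depth. In closely related settings this was done by \v{S}penko and Van den Bergh \cite[Sec.~5]{SVdB15} and by Rennemo and Segal \cite{RS19}.

\subsection{Structure of the paper}
Section~\ref{sec:reminder} lists the textbook facts that we use. Section~\ref{sec:L} proves the semiorthogonality of $\mL$ and $\mL(h)$, and Section~\ref{sec:main} derives the theorem from it. Section~\ref{sec:conj}, which is not needed for the proof, records a consequence for the conjectures of \cite{Pir24}.

\subsection{Notation and conventions}
The base field is algebraically closed of characteristic zero. Projectivizations parametrize lines. Pushforwards, tensor products and duals are derived, and $H^q$ of a complex means hypercohomology. Exterior powers with negative exponent are zero.

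\section{Reminder on projective bundles, symplectic forms and depth}
\label{sec:reminder}

\subsection{Projective bundles}
We have $\Lambda^{2n-1}Q\cong\O(h)$. For every $a\geq0$ there is an Euler sequence
\begin{equation}
  \label{eq:euler}
  0\to\Lambda^{a-1}Q(-h)\to\Lambda^aV\otimes\O\to\Lambda^aQ\to0,
\end{equation}
whose first map is the wedge product with a vector of $\ell$. By \cite{Bei78}, the bundles $\O,Q,\dots,\Lambda^{2n-1}Q$ form a full exceptional collection on $\P(V)$. The projective bundle formula gives
\begin{equation}
  \label{eq:push}
  \pi_*\O(mH)\cong\operatorname{Sym}^m(\Lambda^2Q)\ \text{ for } m\geq0,
  \qquad
  \pi_*\O(mH)=0\ \text{ for } -r<m<0.
\end{equation}
Since $\det\Lambda^2Q\cong\O((2n-2)h)$, the canonical class of $X_1$ is
\begin{equation}
  \label{eq:canonical}
  K_{X_1}=-rH+(2n-2)h-2nh=-rH-2h.
\end{equation}

\begin{lemma}
\label{lem:regular}
For all $d\geq0$ and $q>0$ we have $H^q(\P(V),Q^{\otimes d}(-1))=0$.
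\end{lemma}
\begin{proof}
The complex $[\O(-1)\to V\otimes\O]^{\otimes d}(-1)$ resolves this bundle. Its term in degree $-s$ is a sum of copies of $\O(-s-1)$, and for $s\geq0$ that line bundle has no cohomology in degrees greater than $s$.
\end{proof}

\subsection{Symplectic forms}
If $(S,\omega)$ is a symplectic vector space of dimension $2g$, then
\begin{equation}
  \label{eq:lefschetz}
  \iota_\omega^c\colon\Lambda^{g+c}S\to\Lambda^{g-c}S\quad\text{is an isomorphism for every } c\geq0.
\end{equation}
This is the linear hard Lefschetz theorem. See \cite[Prop.~1.2.30]{Huy05} for the transposed map over the reals. In a symplectic basis its matrix is integral, so the statement holds over any field of characteristic zero.

\subsection{Depth}
If $Z$ is a closed subset of codimension at least $c$ in a smooth variety $X$, and $F$ is a vector bundle on $X$, then by \cite[Thm.~3.8]{Har67}
\begin{equation}
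  \label{eq:depth}
  H^q_Z(X,F)=0\quad\text{for } q<c.
\end{equation}

\section{The category generated by all twists}
\label{sec:L}

In this section we prove the following statement.

\begin{proposition}
\label{prop:key}
For all $F,G\in\mL$ we have $\RHom(F(h),G)=0$.
\end{proposition}

\subsection{Restriction to lines}
Let $U\subset X_1$ be the open subset where $\dim\ker\omega=2$. It is the union of the lines $C_\omega=\{[\omega]\}\times\P(\ker\omega)$. On its complement $Z$, the form induced on the fiber of $Q$ has corank at least $3$. Skew forms of corank $c$ have codimension $\binom c2$ among all skew forms, so $Z$ has codimension at least $3$ in $X_1$.

\begin{lemma}
\label{lem:lines}
The restriction $L_i|_U$ is a vector bundle, and it is trivial on each line $C_\omega$.
\end{lemma}
\begin{proof}
Write $C=C_\omega$ and $V=S\oplus\ker\omega$, so that $S$ is symplectic of dimension $2n-2$. Then $Q|_C\cong(S\otimes\O_C)\oplus\O_C(1)$, and the differential of $L_i|_C$ is the direct sum of the two maps
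\[
  \Lambda^{2n-i}S\otimes\O_C\to\Lambda^iS\otimes\O_C,
  \qquad
  \Lambda^{2n-i-1}S\otimes\O_C(1)\to\Lambda^{i-1}S\otimes\O_C(1),
\]
each given by $\iota_\omega^{n-i}\otimes\mathrm{id}$. The second is an isomorphism by \eqref{eq:lefschetz}. The first is injective, because $\iota_\omega^{n-i+1}\colon\Lambda^{2n-i}S\to\Lambda^{i-2}S$ is an isomorphism by \eqref{eq:lefschetz}. So the differential is injective at every point of $U$, and its cokernel on $C$ is the trivial bundle with fiber $\Lambda^iS/\iota_\omega^{n-i}(\Lambda^{2n-i}S)$.
\end{proof}

\begin{lemma}
\label{lem:acyclic}
For all $i,j$ and all $m\in\Z$ we have $\RGamma(X_1,L_i\otimes L_j(mH-h))=0$.
\end{lemma}
\begin{proof}
The Koszul complex on $\P(\Lambda^2V^\vee)$ resolves $\O(mH)$ by sums of higher powers of $\O(H)$. By descending induction we may therefore assume that $m\geq2n$. Then $P:=L_i\otimes L_j(mH-h)$ is a complex in degrees $-2,-1,0$ whose terms are sums of bundles $\Lambda^aQ\otimes\Lambda^bQ(tH-h)$ with $t\geq0$. By \eqref{eq:push}, the pushforward of such a bundle to $\P(V)$ is a direct summand of $Q^{\otimes(a+b+2t)}(-1)$. Lemma~\ref{lem:regular} gives $H^q(X_1,P)=0$ for $q>0$.

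Now let $q\leq0$. Since $Z$ has codimension at least $3$ and $P$ starts in degree $-2$, we get $H^q_Z(X_1,P)=0$ from \eqref{eq:depth}. Thus $H^q(X_1,P)$ injects into $H^q(U,P)$. By Lemma~\ref{lem:lines}, $P|_U$ is a vector bundle whose restriction to each line $C_\omega$ is a sum of copies of $\O(-1)$. These lines cover $U$, so this bundle has no nonzero sections, and $H^q(U,P)=0$.
\end{proof}

\subsection{Duality}
To pass from tensor products to morphisms we need one more observation.

\begin{lemma}
\label{lem:dual}
If $F\in\mL$, then $F^\vee\in\mL$.
\end{lemma}
\begin{proof}
It suffices to treat $F=L_i$. Locally $\iota_\omega$ is a sum of operators $\iota_\xi\iota_\eta$, where $\xi,\eta$ are sections of $Q^\vee\subset V^\vee\otimes\O$. They vanish on $\ell$, so $\iota_\omega$ commutes with the maps in \eqref{eq:euler}. Hence $L_i$ is the quotient of the complex
\[
  M=[\,\Lambda^{2n-i}V\otimes\O(-(n-i)H)\to\Lambda^iV\otimes\O\,]
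\]
by the subcomplex
\[
  N=[\,\Lambda^{2n-i-1}Q(-h-(n-i)H)\to\Lambda^{i-1}Q(-h)\,],
\]
both with differential $\iota_\omega^{n-i}$. We have $M\in\mL$ because $\O=L_0$, and therefore $N\in\mL$.

It remains to see that $N\cong L_i^\vee(-(n-i)H)[1]$. The wedge product identifies $\Lambda^{2n-1-a}Q(-h)$ with $(\Lambda^aQ)^\vee$, so the terms agree. The differentials agree up to sign because $\iota_\omega$ is self-adjoint for this pairing. Indeed, $\Lambda^{2n}Q=0$, so for $\deg x+\deg y=2n+1$ two applications of the Leibniz rule give $\iota_\xi\iota_\eta x\wedge y=-x\wedge\iota_\eta\iota_\xi y=x\wedge\iota_\xi\iota_\eta y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have $\RHom(F(h),G)=\RGamma(X_1,F^\vee\otimes G(-h))$. By Lemma~\ref{lem:dual}, both $F^\vee$ and $G$ are obtained from the objects $L_i(mH)$ by shifts and cones. So this space vanishes by Lemma~\ref{lem:acyclic}.
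\end{proof}

\section{Semiorthogonality on $X_1$}
\label{sec:main}

We can now prove Pirozhkov's theorem. His number $k_{\max}$ is our $r-2$.

\begin{theorem}
\label{thm:main}
In the notation of Subsection~\ref{ssec:setup}, the following hold.
\begin{enumerate}
\item The objects $L_0,\dots,L_{n-1}$ form an exceptional collection. Denote its span by $\mA_0$.
\item The subcategories $\mA_0,\mA_0(H),\dots,\mA_0((r-2)H)$ are semiorthogonal.
\item This sequence stays semiorthogonal when the $n$ line bundles $\O(mH)$, for $m=r-1,\dots,r+n-2$, are appended on the right.
\end{enumerate}
\end{theorem}

After some preparation, we prove the three parts in Subsections~\ref{ssec:one}, \ref{ssec:two} and~\ref{ssec:three}.

\subsection{Basic observations}
For $0\leq k\leq r-n$ we have $\pi_*(E_j(-kH))=0$. This is trivial for $j=0$, and for $1\leq j\leq n-1$ it follows from \eqref{eq:push}, as $0<k+n-j<r$. Therefore
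\begin{equation}
  \label{eq:pushL}
  \pi_*L_j\cong\Lambda^jQ,
  \qquad
  \pi_*(L_j(-kH))=0\ \text{ for } 1\leq k\leq r-n.
\end{equation}
Note that $r-n=1$ for $n=2$, while $r-n\geq 2n-2$ for $n\geq3$.

Write $F\sim F'$ if $F$ and $F'$ are connected by a chain of morphisms, in either direction, whose cones lie in $\mL(h)$. This relation is preserved by shifts and by twists by multiples of $H$. By Proposition~\ref{prop:key}, it implies $\RHom(F,G)\cong\RHom(F',G)$ for all $G\in\mL$. We have two basic relations:
\begin{align}
  \Lambda^{2n-i}Q(h)&\sim\Lambda^iQ(h+(n-i)H) &&\text{for } 0\leq i\leq n, \tag{A}\label{eq:A}\\
  \Lambda^aQ(h)&\sim\Lambda^{a-1}Q[1] &&\text{for } a\geq0. \tag{B}\label{eq:B}
\end{align}
The first is trivial for $i=n$, and otherwise holds because $L_i(h+(n-i)H)\in\mL(h)$. The second follows from \eqref{eq:euler}, because $\O(h)\in\mL(h)$. Applying \eqref{eq:B}, \eqref{eq:A}, \eqref{eq:B} in turn, we get for $1\leq i\leq n$
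\begin{equation}
  \label{eq:E}
  E_i[1]\sim\Lambda^{2n-i+1}Q(h-(n-i)H)\sim\Lambda^{i-1}Q(h+H)\sim\Lambda^{i-2}Q(H)[1].
\end{equation}
Applying \eqref{eq:A} and then \eqref{eq:B}, we get
\begin{equation}
  \label{eq:2h}
  \O(2h)\cong\Lambda^{2n-1}Q(h)\sim Q(h+(n-1)H)\sim\O((n-1)H)[1].
\end{equation}

\begin{lemma}
\label{lem:criteria}
Let $G\in\mL$ and $0\leq i\leq n-1$.
\begin{enumerate}
\item[(a)] If $i\leq1$ or $\pi_*(G(-H))=0$, then $\RHom(L_i,G)\cong\RHom_{\P(V)}(\Lambda^iQ,\pi_*G)$.
\item[(b)] If $\pi_*(G(mH))=0$ for $m\in\{0,\,1,\,1-i\}$, then $\RHom(L_i(2h),G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We need $\RHom(E_i,G)=0$. This is clear for $i=0$. For $i\geq1$, relation \eqref{eq:E} identifies this space with $\RHom_{\P(V)}(\Lambda^{i-2}Q,\pi_*(G(-H)))$, which is zero under either assumption.

(b) Resolve $E_i(2h)$ using \eqref{eq:euler} with $a=2n-i$. This shows that $L_i(2h)$ lies in the triangulated category generated by the three bundles
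\[
  \Lambda^iQ(2h),\qquad \Lambda^{2n-i-1}Q(h-(n-i)H),\qquad \O(2h-(n-i)H).
\]
By \eqref{eq:A} we may replace the second with $\Lambda^{i+1}Q(h-H)$, and by \eqref{eq:2h} the third with $\O((i-1)H)[1]$. The three objects are now pullbacks from $\P(V)$ twisted by $\O(-mH)$, with $m=0$, $1$ and $1-i$ respectively. By adjunction, $\RHom(-,G)$ vanishes on each of them.
\end{proof}

\subsection{The first block}
\label{ssec:one}
By \eqref{eq:pushL}, Lemma~\ref{lem:criteria}(a) applies to $G=L_j$ and gives
\[
  \RHom(L_i,L_j)\cong\RHom_{\P(V)}(\Lambda^iQ,\Lambda^jQ)
\]
for all $i,j$. Since $\O,Q,\dots,\Lambda^{n-1}Q$ is an exceptional collection, so is $L_0,\dots,L_{n-1}$. This proves part~(1).

\subsection{The rectangular part}
\label{ssec:two}
Part (2) says that for all $i,j$
\begin{equation}
  \label{eq:rect}
  \RHom(L_i,L_j(-kH))=0\quad\text{for } 1\leq k\leq r-2.
\end{equation}
If $k<r-n$, this follows from Lemma~\ref{lem:criteria}(a) and \eqref{eq:pushL}. The same is true if $n=2$, since then $i\leq1$ and $k=1=r-n$.

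In the remaining cases $n\geq3$, and $k':=r-k$ satisfies $2\leq k'\leq n$. By Serre duality and \eqref{eq:canonical}, the space in \eqref{eq:rect} is dual, up to a shift, to
\[
  \RHom(L_j(2h),L_i(-k'H)).
\]
The numbers $k'$, $k'-1$ and $k'+j-1$ all lie between $1$ and $2n-2\leq r-n$. So this space vanishes by Lemma~\ref{lem:criteria}(b) and \eqref{eq:pushL}.

\subsection{The non-rectangular part}
\label{ssec:three}
Since $L_0=\O$, part (3) follows once we know that $\RHom(\O,L_j(-kH))=0$ for all $j$ and $1\leq k\leq r+n-2$. By \eqref{eq:rect} we may assume that $k\geq r-1$, so that $k':=r+n-1-k$ satisfies $1\leq k'\leq n$. By Serre duality, the space in question is dual, up to a shift, to
\[
  \RHom(\O(2h),L_j^\vee((k-r)H))\cong\RHom(L_j,\O(-k'H))[-1].
\]
The isomorphism comes from \eqref{eq:2h}, which applies because $L_j^\vee\in\mL$ by Lemma~\ref{lem:dual}. If $n\geq3$, then $k'\leq n\leq r-2$, and the right-hand side vanishes by \eqref{eq:rect}. If $n=2$, then $j\leq1$ and $k'<r$, and it vanishes by Lemma~\ref{lem:criteria}(a) and \eqref{eq:push}. This completes the proof of Theorem~\ref{thm:main}.\qed

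\section{A remark on the conjectures}
\label{sec:conj}

In \cite[Sec.~5]{Pir24} it is conjectured that $\mA$ is stable under twists by multiples of $H$, which in our notation means $\mA=\mL$. It is also conjectured there that $\Dbcoh(X_1)=\langle\mA,\mA(h)\rangle$, and it is noted that, given the first conjecture, generation follows by induction. Proposition~\ref{prop:key} supplies the missing semiorthogonality.

\begin{corollary}
There is a semiorthogonal decomposition $\Dbcoh(X_1)=\langle\mL,\mL(h)\rangle$. In particular, the pair $\mA,\mA(h)$ is semiorthogonal, and the first conjecture above implies the second.
\end{corollary}
\begin{proof}
Only generation remains to be checked. The triangulated subcategory $\mT$ generated by $\mL$ and $\mL(h)$ contains $\O$ and is stable under twists by multiples of $H$. Let $1\leq i\leq n$ and suppose that $\Lambda^{i-2}Q\in\mT$. Then $E_i\in\mT$ by \eqref{eq:E}. Hence $\Lambda^iQ\in\mT$, because $L_i\in\mT$ for $i<n$, while $E_n=\Lambda^nQ$. By induction $\mT$ contains $\Lambda^aQ(mH)$ for all $a$ and $m$. These bundles generate $\Dbcoh(X_1)$ by \cite{Bei78} and the projective bundle theorem \cite{Orl92}.
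\end{proof}

We do not prove the equality $\mA=\mL$, nor the duality between $\mA$ and $\Gr(2,V)$.

\end{document}
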